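\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\renewcommand{\labelenumi}{{\rm\bf\Roman{enumi}.}}

\newcommand{\Ri}{{\bf R}}
\newcommand{\Ni}{{\bf N}}
\newcommand{\Zi}{{\bf Z}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\begin{center}
{\Large\bf Almost positivity determines the manifold}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Two complete connected Riemannian manifolds are isomorphic as soon as their heat
semigroups are intertwined by a unitary operator $U$ with
$\|(U\varphi)^-\|_2\leq\frac1{13}\|\varphi\|_2$ for all $\varphi\geq0$.
With $\frac38$ in place of $\frac1{13}$ this is false.
If positivity and intertwining both hold up to a small error $\varepsilon$,
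then the manifolds are $(1+124\,\varepsilon)$-bi-Lipschitz equivalent.
No bound on the curvature, the volume or the injectivity radius is needed.
\end{abstract}

\section{Introduction}\label{S1}

Kac \cite{Kac} asked whether a drum can be recovered from its frequencies.
In terms of operators, one is given a unitary $U$ which intertwines the heat
semigroups of two manifolds, and one looks for an isometry.
There need not be one, as was shown by Milnor \cite{Mil} for flat tori,
by Sunada \cite{Sun} for a large class of coverings and by
Gordon--Webb--Wolpert \cite{GWW} for plane polygons.
For plane domains with smooth boundary the problem is open (see \cite{CK}).

The situation changes if $U$ preserves positivity.
Arendt \cite{Are} for Euclidean domains, and Arendt--Biegert--ter Elst
\cite{ABE} for manifolds, proved under a mild regularity condition that an
intertwining order isomorphism comes from an isometry.
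Their theorem has been carried over to graphs by Keller--Lenz--Schmidt--Wirth
\cite{KLSW} and to Dirichlet forms by Lenz--Schmidt--Wirth \cite{LSW},
who also showed that for irreducible semigroups such an operator is always a
multiple of a unitary.
Arendt--Kennedy \cite{AK} treated disjointness preserving operators.
In all these results the hypothesis on $U$ is exact.
It forces $U$ to be a weighted composition operator, and so it provides
a map between the two spaces from the outset.
The results say nothing about an intertwining unitary which violates
positivity, however slightly.

How much positivity is needed for an affirmative answer to Kac's question?
We show that there is a universal gap.
If two complete manifolds are not isomorphic, then every intertwining unitary
violates positivity by a definite amount, which depends neither on the manifolds
nor on their dimensions.
We determine this amount up to a factor less than $5$.
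We also show that an error in the intertwining relation costs only a
proportional error in the Riemannian distance.

\smallskip

All manifolds in this paper are smooth, connected and without boundary.
They need not be complete, so open connected subsets of $\Ri^d$ are included.
For a Riemannian manifold $M$ we write $|\cdot|$ for the measure, $d_M$ for the
distance, $B(p\,;r)$ for the balls and $\widetilde M$ for the metric completion.
The Dirichlet Laplace--Beltrami operator $\Delta\geq0$ is associated with the form
$\int\nabla\varphi\cdot\nabla\psi$ on $H^1_0(M)$, and $S_t=e^{-t\Delta}$.
Function spaces are real and are complexified when needed.
The $L_2$-norm and the operator norm are both denoted by $\|\cdot\|$,
and a bounded function is identified with its multiplication operator.
Two manifolds are {\bf isomorphic} if there is a Riemannian isometry from one
onto the other.
A bijection is {\bf $L$-bi-Lipschitz} if it and its inverse are $L$-Lipschitz.

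Let $U\colon L_2(M_1)\to L_2(M_2)$ be a bounded operator.
We call $U$ {\bf intertwining} if $US^{(1)}_t=S^{(2)}_tU$ for all $t>0$, where
$S^{(j)}$ is the semigroup on $M_j$.
The {\bf negativity} of $U$ is
\[
\nu(U)=\sup\{\|(U\varphi)^-\| : \varphi\geq0,\ \|\varphi\|\leq1\}
=\sup\{-(U\varphi,\psi) : \varphi,\psi\geq0,\ \|\varphi\|,\|\psi\|\leq1\}.
\]
Hence $\nu(U^*)=\nu(U)$.
An {\bf order isomorphism} is an invertible operator $T$ such that $T$ and
$T^{-1}$ preserve positivity.
If $U$ is unitary then $0\leq\nu(U)\leq1$, and $\nu(U)=0$ precisely when $U$ is an
order isomorphism.
So \cite{ABE} deals with the case $\nu(U)=0$, whereas Kac puts no restriction on
$\nu(U)$.

Our main result is as follows.

\begin{thm}\label{t1}
Let $M_1$ and $M_2$ be complete Riemannian manifolds.
The following are equivalent.
\begin{enumerate}
\item $M_1$ and $M_2$ are isomorphic.
\item There is an intertwining unitary $U\colon L_2(M_1)\to L_2(M_2)$ with
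$\nu(U)\leq\frac1{13}$.
\item There are an intertwining unitary $U$ and an order isomorphism $T$ from
$L_2(M_1)$ onto $L_2(M_2)$ with $\|U-T\|<1/\sqrt2$.
\end{enumerate}
Moreover, for every $U$ as in Condition~{\rm II} there is an isometry
$\tau\colon M_2\to M_1$ such that
\[
\|U\varphi-\varphi\circ\tau\|\leq31\,\nu(U)\,\|\varphi\|
\]
for all $\varphi\in L_2(M_1)$.
If the manifolds are not assumed to be complete, then each of the
Conditions~{\rm II} and~{\rm III} implies that there is a distance preserving
bijection from $\widetilde M_2$ onto $\widetilde M_1$.
\end{thm}

The operator $T$ in Condition~III is not required to be intertwining.
It may come from any measurable identification of the two manifolds.
Note also that $U$ in Condition~II need not be positive: one may compose the
operator induced by an isometry with a small rotation inside a multiple eigenspace.
In Example~\ref{x1} we show that Condition~II with $\frac38$ instead of
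$\frac1{13}$ is satisfied by two non-isomorphic compact surfaces.
Unitarity can be relaxed, see Proposition~\ref{p4}.

For drums one obtains the following.

\begin{cor}\label{c1}
Let $\Omega_1,\Omega_2\subset\Ri^d$ be open connected sets, each equal to the
interior of its closure.
If there is an intertwining unitary $U\colon L_2(\Omega_1)\to L_2(\Omega_2)$ with
$\nu(U)\leq\frac1{13}$, then $\Omega_1$ and $\Omega_2$ are congruent.
\end{cor}

Thus, if two smooth drums are isospectral but not congruent, and $(\varphi_n)$ and
$(\psi_n)$ are any matching orthonormal bases of eigenfunctions, then there is a
positive function $\sum a_n\varphi_n$ of norm $1$ such that the negative part of
$\sum a_n\psi_n$ has norm larger than $\frac1{13}$.

Next we weaken the intertwining relation as well. Set
\[
\delta(U)=\limsup_{t\downarrow0}\|US^{(1)}_t-S^{(2)}_tU\|.
\]
Now an isometry cannot be expected, since a small change of the metric produces a
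small $\delta$.
The second theorem states that, up to a bi-Lipschitz change of variables,
nothing else can happen.

\begin{thm}\label{t2}
For all $d\in\Ni$ there are $\varepsilon_d,C_d>0$ such that the following holds for
all Riemannian manifolds $M_1$ and $M_2$ of dimension at most $d$.
\begin{enumerate}
\item If $U\colon L_2(M_1)\to L_2(M_2)$ is unitary and
$\nu(U)+\delta(U)\leq\varepsilon_d$, then there is an $L$-bi-Lipschitz map from
$\widetilde M_2$ onto $\widetilde M_1$ with
$L=1+2\,\delta(U)+124\,\nu(U)$.
\item If $\varepsilon\in(0,1]$ and there is a $(1+\varepsilon)$-bi-Lipschitz map
from $M_2$ onto $M_1$, then there is a unitary order isomorphism $T$ with
$\|TS^{(1)}_t-S^{(2)}_tT\|\leq C_d\,\varepsilon$ for all $t>0$.
\end{enumerate}
\end{thm}

So for complete manifolds the Lipschitz distance is comparable with
$\inf_U(\nu(U)+\delta(U))$ whenever one of the two is small.
Compact manifolds whose Lipschitz distance is below a dimensional constant are
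diffeomorphic \cite{Shi}.
Hence, after decreasing $\varepsilon_d$, the hypothesis in Statement~I
also determines the smooth structure of a compact manifold.
This differs from the spectral distances of B\'erard--Besson--Gallot \cite{BBG}
and Kasue--Kumura \cite{KK}, which are related to Gromov--Hausdorff convergence
under a priori geometric or heat kernel bounds.

We point out two limitations.
We do not decide Kac's question for smooth drums, that is, we do not remove the
bound on $\nu(U)$ in Corollary~\ref{c1}.
Secondly, for incomplete manifolds we recover only the completion, whereas for
$\nu(U)=0$ the manifold is recovered in \cite{ABE} up to a set of capacity zero.

The proofs in \cite{ABE} evaluate the identity $\Delta_2U=U\Delta_1$ at points,
which is of no use here.
We argue in two steps.
In Section~\ref{S2} we construct a measurable map $\tau$ such that $U$ sends more
than half of the squared norm of any function supported in a set $A$ into
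$\tau^{-1}(A)$.
In Section~\ref{S3} we show that such a map preserves distances, since otherwise
a wave on one manifold would yield a wave on the other one which travels too fast.
Section~\ref{S4} discusses the hypotheses of Theorem~\ref{t1}, and
Theorem~\ref{t2} is proved in Section~\ref{S5}.

\section{Almost positive unitaries}\label{S2}

In this section only the measure spaces play a role.
Sets are measurable and are identified if they differ by a null set.

We recall the structure of an order isomorphism $T\colon L_2(M_1)\to L_2(M_2)$,
see \cite{LSW} Proposition~1.1 and Lemma~1.2.
There are a measurable function $h\colon M_2\to(0,\infty)$ and a bimeasurable
bijection $\tau$ from a set of full measure in $M_2$ onto a set of full measure in
$M_1$, preserving null sets in both directions, such that
$T\varphi=h\cdot(\varphi\circ\tau)$.
We call $\tau$ the {\bf transformation} of $T$ and write $A'=\tau^{-1}(A)$.
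Then $T\,\one_A=\one_{A'}T$.

\begin{lemma}\label{l21}
Let $U$ be unitary and $\nu=\nu(U)$.
If $\varphi,\psi\in L_2(M_1)$ and $\varphi\,\psi=0$, then
\[
\int|U\varphi|\,|U\psi|\leq(4\sqrt2\,\nu+8\nu^2)\,\|\varphi\|\,\|\psi\|.
\]
\end{lemma}
\begin{proof}
We may assume that $\|\varphi\|=\|\psi\|=1$.
Set $\alpha=(U\varphi^+)^-+(U\varphi^-)^-$. Then
\[
|U\varphi|\leq|U\varphi^+|+|U\varphi^-|=U|\varphi|+2\alpha
\]
and $\|\alpha\|\leq\nu(\|\varphi^+\|+\|\varphi^-\|)\leq\sqrt2\,\nu$.
In the same way $|U\psi|\leq U|\psi|+2\beta$ with $\|\beta\|\leq\sqrt2\,\nu$.
Multiply, integrate and use that $(U|\varphi|,U|\psi|)=(|\varphi|,|\psi|)=0$.
\end{proof}

The next proposition is proved by averaging over the functions with values $\pm1$.
This device comes from the perturbation theory of von Neumann algebras
\cite{Chr} \cite{Phi}, and the first step is a version of the $\sin2\theta$
theorem of Davis--Kahan \cite{DK}.
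Related stability results for operators on Banach lattices are due to
Oikhberg--Tradacete \cite{OT1} \cite{OT2}.

\begin{prop}\label{p22}
Let $U\colon L_2(M_1)\to L_2(M_2)$ be unitary with $\nu(U)\leq\frac1{13}$.
Then there is a unitary order isomorphism $T$ such that $\|U-T\|\leq31\,\nu(U)$ and
\[
\|\one_{M_2\setminus A'}\,U\,\one_A\|^2\leq\tfrac38
\]
for all $A\subset M_1$.
\end{prop}
\begin{proof}
Set $\nu=\nu(U)$, $r=8\sqrt2\,\nu+16\nu^2$ and $c=\sqrt{1-r^2}$.
Then $r\leq12.6\,\nu$ and $r<0.965$, so $c>\frac14$.
For a set $A$ let $J_A=2\cdot\one_A-1$.
The operators $J_A$ form an abelian group, which has an invariant mean.
Averages of bounded families of operators are taken with respect to this mean,
in the weak sense.
An operator which commutes with all $J_A$ is a multiplication operator.

{\bf Step 1.}
Fix $A\subset M_1$ and set $R=R_A=UJ_AU^*$.
Then $R=R^*$ and $R^2=I$.
We show that there is a set $B\subset M_2$ such that
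\begin{equation}\label{e1}
J_BR_A+R_AJ_B\geq2c.
\end{equation}
Here and below inequalities between self-adjoint operators are meant in the sense
of forms.

If $\varphi,\psi\in L_2(M_2)$ and $\varphi\,\psi=0$, then Lemma~\ref{l21} applied
to $U^*$ gives
$|(R\varphi,\psi)|\leq\int|U^*\varphi|\,|U^*\psi|\leq\frac r2\|\varphi\|\,\|\psi\|$.
Therefore
\[
|((R-J_ERJ_E)\psi,\psi)|=4\,|(R\,\one_E\psi,\one_{M_2\setminus E}\psi)|
\leq r\,\|\psi\|^2
\]
for all $E\subset M_2$ and $\psi\in L_2(M_2)$.
The average of $J_ERJ_E$ over $E$ commutes with all $J_E$.
So it is a function $m\in L_\infty(M_2)$, and $\|R-m\|\leq r$.
In particular $|m|\geq1-r>0$.
Expanding $(R-m)^2\leq r^2$ yields
\[
Rm+mR\geq m^2+c^2\geq2c\,|m|.
\]
Let $B=\{m>0\}$, and let $R_+$ and $R_-$ be the compressions of $R$ to $L_2(B)$ and
$L_2(M_2\setminus B)$.
Set $X=R_+-c$. Then $Xm+mX\geq0$ on $L_2(B)$, and hence
\[
X=\int_0^\infty e^{-sm}(Xm+mX)e^{-sm}\,ds\geq0.
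\]
So $R_+\geq c$, and likewise $-R_-\geq c$.
Since $J_BR+RJ_B=2(R_+\oplus(-R_-))$, this proves (\ref{e1}).

{\bf Step 2.}
Write $A\sim B$ if (\ref{e1}) holds.
Conjugating with $U$ shows that this relation does not change if one interchanges
the two manifolds and replaces $U$ by $U^*$.
So by Step~1 every $A$ is related to some $B$, and every $B$ to some $A$.
Suppose that $A_1\sim B_1$, $A_2\sim B_2$ and $A_1\subset A_2$.
Then $R_{A_1}\leq R_{A_2}$.
If $\psi\in L_2(B_1\setminus B_2)$, then (\ref{e1}) gives
\[
c\,\|\psi\|^2\leq(R_{A_1}\psi,\psi)\leq(R_{A_2}\psi,\psi)\leq-c\,\|\psi\|^2.
\]
Hence $B_1\subset B_2$.
By symmetry, $B_1\subset B_2$ implies $A_1\subset A_2$.
Thus $\sim$ is the graph of a bijection $A\mapsto A'$ which preserves inclusions
in both directions.
It is therefore an isomorphism of Boolean algebras, and $J_A\mapsto J_{A'}$ is an
isomorphism of groups.
Moreover, (\ref{e1}) reads
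\begin{equation}\label{e2}
(J_{A'}UJ_A\varphi,U\varphi)\geq c\,\|\varphi\|^2
\end{equation}
for all $\varphi\in L_2(M_1)$.
For $\varphi\in L_2(A)$ this gives
$\|\one_{M_2\setminus A'}U\varphi\|^2\leq\frac{1-c}2\|\varphi\|^2
\leq\frac38\|\varphi\|^2$.

{\bf Step 3.}
Let $V$ be the average of $J_{A'}UJ_A$ over $A$.
Then $\|V\|\leq1$ and $VJ_A=J_{A'}V$ for all $A$.
By (\ref{e2}) one has $(V\varphi,U\varphi)\geq c\,\|\varphi\|^2$.
So $U^*V$ is coercive, $V$ is invertible and $\|V\varphi\|\geq c\,\|\varphi\|$.
The operator $k=(V^*V)^{1/2}$ commutes with all $J_A$, so it is a function with
$c\leq k\leq1$.
Then $T=Vk^{-1}$ is unitary and $T\,\one_A=\one_{A'}T$ for all $A$.

We claim that $T$ is positive.
Let $\varphi\geq0$, choose $A$ with $A'=\{T\varphi<0\}$ and set
$\chi=k^{-1}\one_A\varphi\geq0$.
Then $V\chi=\one_{A'}T\varphi\leq0$, so
\[
c\,\|\chi\|^2\leq(V\chi,U\chi)\leq\nu\,\|V\chi\|\,\|\chi\|\leq\nu\,\|\chi\|^2.
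\]
Since $\nu<c$ it follows that $\chi=0$, and then $T\varphi\geq0$.
Also $T^{-1}=T^*$ is positive, so $T$ is an order isomorphism.
Finally, $\|U-V\|^2\leq2(1-c)\leq2r^2$ and $\|V-T\|\leq1-c\leq r$.
Hence $\|U-T\|\leq(1+\sqrt2)\,r\leq31\,\nu$.
\end{proof}

\section{Waves and distances}\label{S3}

The transformation provided by Proposition~\ref{p22} is merely measurable.
We study it by means of Lipschitz functions.

\begin{lemma}\label{l31}
Let $\tau$ be the transformation of an order isomorphism and let $L\geq1$.
Suppose that $u\circ\tau$ is a.e.\ equal to an $L$-Lipschitz function for every
bounded $1$-Lipschitz function $u$ on $M_1$, and that the same is true for
$\tau^{-1}$.
Then $\tau$ is a.e.\ equal to an $L$-bi-Lipschitz map from $\widetilde M_2$ onto
$\widetilde M_1$.
\end{lemma}
\begin{proof}
Apply the hypothesis to the functions $d_{M_1}(\,\cdot\,;p)\wedge n$, with
$n\in\Ni$ and $p$ in a countable dense set.
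It follows that $d_{M_1}(\tau(x)\,;\tau(y))\leq L\,d_{M_2}(x\,;y)$ for all $x,y$
outside one null set.
The same holds for $\tau^{-1}$.
So $\tau$ is an $L$-bi-Lipschitz map between two sets of full measure.
These sets are dense, and the map extends to the completions.
\end{proof}

We need two classical facts.
Let $M$ be any Riemannian manifold and let $A,B\subset M$ be measurable sets whose
distance is at least $\ell>0$. Then
\begin{equation}\label{e3}
\|\one_BS_t\one_A\|\leq e^{-\ell^2/(4t)}
\end{equation}
for all $t>0$, and
\begin{equation}\label{e4}
\one_B\cos(s\sqrt\Delta)\,\one_A=0
\end{equation}
for all $s\in[0,\ell)$.
The first is the Davies--Gaffney estimate (\cite{Gri} Chapter~12) and the second,
the finite speed of propagation, is equivalent to it (\cite{Sik} Theorem~2).

The next lemma is a converse of (\ref{e4}).
If a beam of geodesics of length $t$ joins $A$ to $B$, then waves can carry almost
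all of a function from $A$ to $B$ within time $t$.
The proof is the usual construction of geometric optics.
What matters for us is that $A$ and $B$ need only be measurable and that
the function $F$ is bounded by almost $1$.

For all $p\in M$ fix $R_p>0$ such that $\exp_p$ is a diffeomorphism on the ball of
radius $R_p$, in such a way that $R_p$ is bounded away from zero on compact sets.
We write $(r,\omega)$ for the point $\exp_p(r\omega)$, where $0<r<R_p$ and $\omega$
is a unit vector in $T_pM$.

\begin{lemma}\label{l32}
Let $p\in M$, $t\in(0,R_p)$ and let $A,B\subset M$ be measurable.
Suppose that
\[
E=\{(r,\omega) : r<R_p-t,\ (r,\omega)\in A \mbox{ and } (r+t,\omega)\in B\}
\]
has positive measure.
Then for all $\varepsilon>0$ there are complex valued $\varphi\in L_2(A)$,
$\psi\in L_2(B)$ and $\varrho\in L_1(0,t)$ such that $\|\varphi\|=\|\psi\|=1$ and
the function $F(\lambda)=\int_0^t\varrho(s)\cos(s\lambda)\,ds$ satisfies
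\[
\sup_{\lambda\geq0}|F(\lambda)|\leq1+\varepsilon
\qquad\mbox{and}\qquad
\|F(\sqrt\Delta)\varphi-\psi\|\leq\varepsilon.
\]
\end{lemma}
\begin{proof}
Write the measure as $j(r,\omega)\,dr\,d\omega$ and set $D=\{0<r<R_p-t\}$.
For $a\in L_2(D)$ and $s\in[0,t]$ define
\[
a_s(r,\omega)=\Big(\frac{j(r-s,\omega)}{j(r,\omega)}\Big)^{1/2}a(r-s,\omega)
\]
if $(r-s,\omega)\in D$, and $a_s=0$ elsewhere.
Then $\|a_s\|=\|a\|$.

First let $a\in C_c^\infty(D)$.
Then $\partial_sa_s=-\partial_ra_s-(2j)^{-1}(\partial_rj)\,a_s$.
For $k\geq1$ set $H_k=(2k)^{-1}(\Delta-k^2)$ and $w_s=e^{ikr}a_s\in C_c^\infty(M)$.
Since $|\nabla r|=1$ and $\Delta r=-j^{-1}\partial_rj$ one has
\[
H_kw_s=i\,\partial_sw_s+(2k)^{-1}e^{ikr}\Delta a_s.
\]
Together with Duhamel's formula this shows that there is a $C>0$, depending on $a$
but not on $k$, such that
\begin{equation}\label{e5}
\|H_kw_0\|\leq C
\qquad\mbox{and}\qquad
\|e^{-itH_k}w_0-w_t\|\leq C\,k^{-1}.
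\end{equation}
Let $\sigma\in(0,t)$. Define $G(\mu)=\sigma^{-1}\int_{t-\sigma}^te^{-is\mu}\,ds$ and
\[
F_k(\lambda)=G(\lambda-k)+G(-\lambda-k)
=\frac2\sigma\int_{t-\sigma}^te^{isk}\cos(s\lambda)\,ds.
\]
Let $\lambda\geq0$.
Then $|G(\lambda-k)|\leq1$ and $|G(-\lambda-k)|\leq2(\sigma k)^{-1}$, so
$|F_k(\lambda)|\leq1+2(\sigma k)^{-1}$.
Set $\mu=\lambda-k$ and $z=(2k)^{-1}(\lambda^2-k^2)$.
Then $|\mu|\leq2|z|$ and $z-\mu=(2k)^{-1}\mu^2$.
Moreover, $|G(\mu)-e^{-it\mu}|\leq\sigma|\mu|$ and
\[
|e^{-it\mu}-e^{-itz}|\leq\min\{2,\,t(2k)^{-1}\mu^2\}\leq(t/k)^{1/2}|\mu|.
\]
Hence
$|F_k(\lambda)-e^{-itz}|\leq2(\sigma+(t/k)^{1/2})\,|z|+2(\sigma k)^{-1}$.
The spectral theorem and (\ref{e5}) now give
\begin{equation}\label{e6}
\limsup_{k\to\infty}\|F_k(\sqrt\Delta)(e^{ikr}a)-e^{ikr}a_t\|\leq2C\sigma.
\end{equation}

Finally let $b\in L_2(E)$ with $\|b\|=1$.
Then $b\in L_2(A)$ and $b_t\in L_2(B)$.
Choose $a\in C_c^\infty(D)$ with $\|a-b\|\leq\varepsilon/6$, and then $\sigma$
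with $2C\sigma<\varepsilon/2$.
If $k$ is large, then $\varphi=e^{ikr}b$, $\psi=e^{ikr}b_t$ and $F=F_k$ have the
required properties by (\ref{e6}).
\end{proof}

We come to the geometric part of Theorem~\ref{t1}.
It does not involve positivity of $U$.

\begin{prop}\label{p33}
Let $U\colon L_2(M_1)\to L_2(M_2)$ be an intertwining unitary and let $\tau$ be the
transformation of an order isomorphism. Suppose that
\[
\theta=\sup_{A\subset M_1}\|\one_{M_2\setminus A'}\,U\,\one_A\|<\frac1{\sqrt2}.
\]
Then $\tau$ is a.e.\ equal to a distance preserving bijection from
$\widetilde M_2$ onto $\widetilde M_1$.
\end{prop}
\begin{proof}
Taking complements and adjoints one sees that
$\|\one_{M_1\setminus A}U^*\one_{A'}\|\leq\theta$ for all $A$.
So the hypothesis is symmetric in the two manifolds.
Let $u$ be a bounded $1$-Lipschitz function on $M_1$ and set $v=u\circ\tau$.
By Lemma~\ref{l31} it suffices to show that $v$ is a.e.\ equal to a $1$-Lipschitz
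function.

Let $p\in M_2$ and $t\in(0,R_p)$. We claim that
\begin{equation}\label{e7}
v(r+t,\omega)-v(r,\omega)\leq t
\end{equation}
for a.e.\ $(r,\omega)$ with $r<R_p-t$.
Suppose not.
Then there are rational numbers $\alpha$ and $\beta$ with $\beta-\alpha>t$ such
that Lemma~\ref{l32} applies on $M_2$ to the sets $A'=\{v\leq\alpha\}$ and
$B'=\{v\geq\beta\}$.
The corresponding sets $A=\{u\leq\alpha\}$ and $B=\{u\geq\beta\}$ in $M_1$ have
distance larger than $t$.
Let $\varepsilon>0$ and let $\varphi\in L_2(A')$, $\psi\in L_2(B')$ and $F$ be as
in the lemma.
Then $\one_BF(\sqrt{\Delta_1})\one_A=0$ by (\ref{e4}).
Since $U$ is an intertwining unitary, one also has
$\|F(\sqrt{\Delta_1})U^*\varphi-U^*\psi\|\leq\varepsilon$.
Therefore
\[
\sqrt{1-\theta^2}\leq\|\one_BU^*\psi\|
\leq\varepsilon+\|\one_BF(\sqrt{\Delta_1})\,\one_{M_1\setminus A}U^*\varphi\|
\leq\varepsilon+(1+\varepsilon)\,\theta.
\]
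Letting $\varepsilon\downarrow0$ gives $\theta\geq1/\sqrt2$, a contradiction.
This proves (\ref{e7}).

The same argument applies to $-u$.
Hence, if $X_p=\partial_r$ is the radial vector field on $\{0<r<R_p\}$, then the
distribution $X_pv$ is a function with $|X_pv|\leq1$ a.e.
Let $p$ run through a countable dense subset of $M_2$.
For every $q\in M_2$ those vectors $X_p(q)$ which are defined form a dense subset
of the unit sphere of $T_qM_2$.
In particular, finitely many of the $X_p$ form a frame near $q$.
So $v\in W^{1,\infty}_{\rm loc}(M_2)$, and then $|\nabla v|\leq1$ a.e.
Consequently $v$ has a $1$-Lipschitz version (see \cite{ABE} Proposition~2.2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
If $\tau\colon M_2\to M_1$ is an isometry, then $U\varphi=T\varphi=\varphi\circ\tau$
satisfies Conditions~II and~III.

Conversely, if Condition~III holds then
$\one_{M_2\setminus A'}U\one_A=\one_{M_2\setminus A'}(U-T)\one_A$, so
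Proposition~\ref{p33} applies to the transformation $\tau$ of $T$.
If Condition~II holds, then it applies to the transformation of the operator $T$ in
Proposition~\ref{p22}, since $\frac38<\frac12$.
In both cases $\tau$ is a distance preserving bijection between the completions.
This proves the last statement of the theorem.

If the manifolds are complete, then $\tau$ is a distance preserving bijection from
$M_2$ onto $M_1$, and hence an isometry by the Myers--Steenrod theorem \cite{MS}.
Under Condition~II the operator $T\varphi=h\cdot(\varphi\circ\tau)$ is unitary.
Since $\tau$ preserves the measure it follows that $h=1$, and the estimate is
contained in Proposition~\ref{p22}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
Let $\tau\colon\widetilde\Omega_2\to\widetilde\Omega_1$ be the distance preserving
bijection constructed above and set $N=\Omega_2\cap\tau^{-1}(\Omega_1)$.
A manifold is open in its completion.
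So $N$ and $\tau(N)$ are open, and by construction they have full measure in
$\Omega_2$ and $\Omega_1$.

We show that $N$ is connected.
Let $q\in\Omega_2$ and let $\rho>0$ be such that the Euclidean ball $B(q\,;3\rho)$
lies in $\Omega_2$. It is then also a ball in $\widetilde\Omega_2$.
If $y,z\in N\cap B(q\,;\rho)$, then $\tau(y)$ and $\tau(z)$ are joined by a path in
$\Omega_1$ of length less than $2\rho$.
Its preimage lies in $B(q\,;3\rho)$, and therefore in $N$.
So the non-empty set $N\cap B(q\,;\rho)$ is contained in one component of $N$.
This component is a locally constant function of $q$.
As $\Omega_2$ is connected, so is $N$.

On $N$ the map $\tau$ locally preserves the Euclidean distance.
Hence it is the restriction of a single rigid motion.
This motion maps $\overline{\Omega_2}=\overline N$ onto $\overline{\Omega_1}$,
and therefore $\Omega_2$ onto $\Omega_1$.
\end{proof}

\section{The hypotheses}\label{S4}

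The constants in Theorem~\ref{t1} cannot be increased by much.
The following surfaces are obtained by the method of Sunada \cite{Sun}, and the
operators are transplantations in the sense of Buser \cite{Bus}.
We only add the estimates.

\begin{exam}\label{x1}
The group $\Gamma=GL_3({\bf F}_2)$ acts transitively on the set $P_1$ of the seven
points and on the set $P_2$ of the seven lines of the Fano plane.
The two actions are not isomorphic.
Let $N$ be a compact surface of genus $2$ with universal covering $\widehat N$.
Choose a homomorphism from $\pi_1(N)$ onto $\Gamma$, and a metric on $N$ for which
no two disjoint non-empty open sets are isometric.
Such metrics are generic by \cite{Sun} Proposition~1.
Then $M_j=(\widehat N\times P_j)/\pi_1(N)$ is a connected sevenfold covering of
$N$.
An isometry from $M_2$ onto $M_1$ would commute with the projections to $N$ and
would give an isomorphism of the two actions.
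So $M_1$ and $M_2$ are not isomorphic.

Functions on $M_j$ are equivariant functions from $\widehat N$ into $\Ri^{P_j}$.
Hence every $\Gamma$-equivariant orthogonal matrix
$W\colon\Ri^{P_1}\to\Ri^{P_2}$, applied pointwise, defines an intertwining unitary
$U$, and $\nu(U)\leq\nu(W)$.
Let $Z$ be the incidence matrix and let $E$ be the matrix with all entries equal
to $1$. Since $Z^*Z=2I+E$, the matrix
\[
W=2^{-1/2}Z-\beta E,\qquad\beta=\tfrac17\big(3\cdot2^{-1/2}-1\big)=0.1601\ldots,
\]
is orthogonal.
Let $f\in\Ri^{P_1}$ with $f\geq0$ and $\sum f_p=1$.
Set $s=\sum f_p^2$ and $x=Zf$.
Then $\sum x_\ell=3$ and $\sum x_\ell^2=1+2s$.
The number $a=3(1+2s)^{-1}$ is less than $2^{-1/2}\beta^{-1}$, so
$(Wf)_\ell^-\leq\beta\,|1-ax_\ell|$ for all $\ell\in P_2$.
Therefore
\[
\|(Wf)^-\|^2\leq\beta^2\Big(7-\frac9{1+2s}\Big)\leq\frac{21}4\,\beta^2s,
\]
where the last step uses $42s^2-35s+8>0$.
Thus $\nu(U)\leq\frac12\sqrt{21}\,\beta<\frac38$.

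For Condition~III identify both $P_1$ and $P_2$ with $\Zi_7$, in such a way that
the line $\ell$ is $\ell+\{1,2,4\}$.
The matrix $W'=\frac27E-W$ is equivariant, orthogonal and circulant, with
eigenvalues $1$ and $(1\pm i\sqrt7)/\sqrt8$.
So $\|W'-8^{-1/2}I\|=\sqrt{7/8}$.
Applied pointwise over a fundamental domain, $8^{-1/2}I$ defines an order
isomorphism.
Hence $1/\sqrt2$ in Condition~III cannot be replaced by $0.94$.
\end{exam}

The operators in \cite{ABE} are not assumed to be unitary.
The next proposition reduces invertible operators to the unitary case.

\begin{prop}\label{p4}
For all $\kappa\geq1$ there is an $\varepsilon>0$, independent of the manifolds,
with the following property.
If $U\colon L_2(M_1)\to L_2(M_2)$ is invertible and intertwining,
$\|U\|,\|U^{-1}\|\leq\kappa$ and $\nu(U),\nu(U^{-1})\leq\varepsilon$, then
Condition~{\rm II} of Theorem~\ref{t1} is valid.
\end{prop}
\begin{proof}
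Set $G=U^*U$. Then $G$ commutes with $S^{(1)}$, so $UG^{-1/2}$ is an intertwining
unitary.
It suffices to show that $\nu(UG^{-1/2})\leq C\varepsilon$ if $\varepsilon\leq1$,
where $C$ denotes constants which depend only on $\kappa$.

For functions of norm at most $C$ write $f\preceq g$ if
$\|(f-g)^+\|\leq C\varepsilon$.
Both $U$ and $U^{-1}$ preserve this relation, with a larger constant.
Let $\varphi,\psi\geq0$ be unit vectors with $\varphi\,\psi=0$ and set
$\chi=(U\varphi)^+\wedge(U\psi)^+$.
Then $0\preceq U^{-1}\chi\preceq\varphi\wedge\psi=0$, so $\|\chi\|\leq C\varepsilon$.
Since $ab\leq(a\wedge b)(a+b)$ for all $a,b\geq0$, one obtains
\[
(G\varphi,\psi)=(U\varphi,U\psi)\leq2\kappa\,\|\chi\|+\varepsilon^2\leq C\varepsilon.
\]
Now let $s>0$, let $g\geq0$ be a unit vector and set $f=(s+G)^{-1}g$.
From $((s+G)f,f^-)\geq0$ it follows that
\[
(s+\kappa^{-2})\|f^-\|^2\leq((s+G)f^-,f^-)\leq(Gf^+,f^-)
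\leq C\varepsilon\,\|f\|\,\|f^-\|.
\]
So $\nu((s+G)^{-1})\leq C\varepsilon\,(s+\kappa^{-2})^{-2}$.
Because $G^{-1/2}=\pi^{-1}\int_0^\infty s^{-1/2}(s+G)^{-1}ds$, this gives
$\nu(G^{-1/2})\leq C\varepsilon$.
Finally, $\nu(UG^{-1/2})\leq\nu(U)\|G^{-1/2}\|+\|U\|\,\nu(G^{-1/2})$.
\end{proof}

\section{Approximate intertwining}\label{S5}

If $U$ intertwines the heat semigroups only approximately, then it need not
approximately intertwine the wave propagators, and the method of Section~\ref{S3}
is not available.
We use the heat kernel $K_t$ instead.
If $M$ has dimension $n$, then $K_t\geq0$, $\int K_t(x,y)\,dy\leq1$ and
\begin{equation}\label{e8}
\lim_{t\downarrow0}\Big((4\pi t)^{n/2}K_t(x,y)-e^{-d_M(x;y)^2/(4t)}\Big)=0
\end{equation}
uniformly on compact subsets of $M\times M$ (see \cite{Cha} Chapters VI--VIII).
Let $\omega_n$ be the volume of the unit ball in $\Ri^n$ and set
\[
c_n=\tfrac13\,\omega_n(4\pi)^{-n/2}
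\qquad\mbox{and}\qquad
\gamma_n=2^{-(n+7)/2}\,c_n<\tfrac1{10}.
\]
We first prove regularity, with a poor Lipschitz constant, and afterwards improve
the constant.
The first step is a Campanato type argument with medians in place of means, as in
Str\"omberg \cite{Str}.

\begin{lemma}\label{l51}
Let $T\colon L_2(M_1)\to L_2(M_2)$ be a unitary order isomorphism with
transformation $\tau$.
Suppose that $\delta(T)<\gamma_n$, where $n=\dim M_2$.
If $u$ is a bounded $1$-Lipschitz function on $M_1$, then $v=u\circ\tau$ is a.e.\
equal to a locally Lipschitz function.
\end{lemma}
\begin{proof}
Define $\Lambda>0$ by $e^{-\Lambda^2/4}=\gamma_n$ and fix a compact set
$Y\subset M_2$.
There is a $\rho_0>0$ such that the following three statements hold for all
$\rho\in(0,\rho_0]$ and $p,q\in Y$.
First, by (\ref{e3}) on $M_1$ and the hypothesis,
\[
\|\one_{\{v\geq a+\Lambda\rho\}}\,S^{(2)}_{\rho^2}\,\one_{\{v\leq a\}}\|\leq2\gamma_n
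\]
for all $a\in\Ri$.
Secondly, $K_{\rho^2}(x,y)\geq c_n|B(p\,;\rho)|^{-1}$ for all $x,y\in B(p\,;\rho)$,
by (\ref{e8}) and since $e^{-1}>\frac13$.
Thirdly, $|B(p\,;2\rho)|\leq2^{n+1}|B(q\,;\rho)|$.

Let $Q=B(p\,;\rho)$, $E_1=Q\cap\{v\leq a\}$ and $E_2=Q\cap\{v\geq a+\Lambda\rho\}$.
Then
\[
c_n|Q|^{-1}|E_1|\,|E_2|\leq(S^{(2)}_{\rho^2}\one_{E_1},\one_{E_2})
\leq2\gamma_n(|E_1|\,|E_2|)^{1/2},
\]
so $|E_1|\,|E_2|\leq2^{-n-5}|Q|^2$.
Let $m(p,\rho)$ be a median of $v$ on $Q$.
The choices $a=m(p,\rho)$ and $a=m(p,\rho)-\Lambda\rho$ give
\begin{equation}\label{e9}
|\{x\in Q : |v(x)-m(p,\rho)|\geq\Lambda\rho\}|\leq2^{-n-3}|Q|.
\end{equation}
Suppose that $d_{M_2}(p\,;q)\leq\rho\leq\rho_0/2$.
Then $B(q\,;\rho)\subset B(p\,;2\rho)$.
The exceptional sets in (\ref{e9}) for these two balls together have measure at
most $(2^{-n-3}+\frac14)|B(q\,;\rho)|$.
So some point of $B(q\,;\rho)$ lies in neither of them, and
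\begin{equation}\label{e10}
|m(p,2\rho)-m(q,\rho)|\leq3\Lambda\rho.
\end{equation}
Taking $q=p$ one deduces that $\bar v(p)=\lim_{i\to\infty}m(p,2^{-i})$ exists and
that $|\bar v(p)-m(p,\rho)|\leq3\Lambda\rho$ if $\rho\leq\rho_0$ is a power of $2$.
If $\rho\leq\rho_0/2$ is a power of $2$ and $\rho/2<d_{M_2}(p\,;q)\leq\rho$, then
(\ref{e10}) yields
\[
|\bar v(p)-\bar v(q)|\leq12\Lambda\rho\leq24\Lambda\,d_{M_2}(p\,;q).
\]
Finally, $\bar v=v$ at every Lebesgue point of $v$, and $Y$ was arbitrary.
\end{proof}

\begin{lemma}\label{l52}
Let $u$ be a real valued locally Lipschitz function on a Riemannian manifold $M$.
Then
\[
\lim_{t\downarrow0}\big(S_t(e^{iu/\sqrt t}\varphi),e^{iu/\sqrt t}\varphi\big)
=\int e^{-|\nabla u|^2}\varphi^2
\]
for all real valued $\varphi\in L_2(M)$.
\end{lemma}
\begin{proof}
All operators involved are contractions, so we may assume that $\varphi\in C_c(M)$.
The inner product equals $\int\varphi(x)\,I_t(x)\,dx$, where
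\[
I_t(x)=\int K_t(x,y)\,e^{i(u(y)-u(x))/\sqrt t}\varphi(y)\,dy.
\]
Suppose that $u$ is differentiable at $x$, and substitute $y=\exp_x(\sqrt t\,\xi)$
near $x$.
By (\ref{e8}) the density of $K_t(x,y)\,dy$ in the variable $\xi$ converges locally
uniformly to $(4\pi)^{-n/2}e^{-|\xi|^2/4}$.
The limit has mass $1$ and $\int K_t(x,y)\,dy\leq1$, so no mass escapes.
Hence $\lim_{t\downarrow0}I_t(x)=e^{-|\nabla u(x)|^2}\varphi(x)$.
Since $|I_t|\leq\|\varphi\|_\infty$, the lemma follows from Rademacher's theorem
and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
`I'. Set $\varepsilon_d=\frac1{63}\min\{\gamma_1,\ldots,\gamma_d\}$.
Let $T$ be as in Proposition~\ref{p22}, with transformation $\tau$, and write
$\delta=\delta(T)$. Then
\[
\delta\leq\delta(U)+2\|U-T\|\leq\delta(U)+62\,\nu(U)<\min\{\gamma_1,\ldots,\gamma_d\}.
\]
Let $u$ be a bounded $1$-Lipschitz function on $M_1$.
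By Lemma~\ref{l51} we may assume that $v=u\circ\tau$ is locally Lipschitz.
Since $Te^{iu/\sqrt t}=e^{iv/\sqrt t}\,T$, Lemma~\ref{l52}, applied on both
manifolds, gives
\[
\int_{M_2}e^{-|\nabla v|^2}(T\varphi)^2
\geq\int_{M_1}e^{-|\nabla u|^2}\varphi^2-\delta\geq e^{-1}-\delta
\]
for every unit vector $\varphi\in L_2(M_1)$.
As $T$ is surjective, it follows that $e^{-|\nabla v|^2}\geq e^{-1}-\delta$ a.e.
Because $\delta<\frac1{10}$, this implies that
\[
|\nabla v|^2\leq1-\log(1-e\delta)\leq1+4\delta.
\]
So $v$ is $(1+2\delta)$-Lipschitz.
The same argument applies to $T^{-1}$, since $\delta(T^{-1})=\delta(T)$.
Now use Lemma~\ref{l31}.

`II'. Identify $M_2$ with $M_1$ by means of the bi-Lipschitz map.
Then the $L_2$-spaces coincide, and so do the $H^1_0$-spaces.
Let $(\cdot\,,\cdot)_j$ be the inner product and $a_j$ the form on $M_j$.
With constants $C$ which depend only on $d$, the two norms agree up to a factor
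$1+C\varepsilon$, and so do the two quadratic forms. In particular
\[
|(f,g)_1-(f,g)_2|\leq C\varepsilon\,\|f\|\,\|g\|
\quad\mbox{and}\quad
|(a_2-a_1)(f,g)|\leq C\varepsilon\,a_1(f,f)^{1/2}a_2(g,g)^{1/2}.
\]
Let $T$ be the multiplication with the square root of the density of the first
measure with respect to the second.
It is a unitary order isomorphism and $\|T-I\|\leq C\varepsilon$.
So it remains to show that $\|S^{(1)}_t-S^{(2)}_t\|\leq C\varepsilon$.

Let $\varphi,\psi$ be unit vectors and $t>0$.
For $s\in[0,t]$ set $f=S^{(1)}_s\varphi$ and $g=S^{(2)}_{t-s}\psi$.
Then
\begin{align*}
\frac d{ds}(f,g)_1&=(a_2-a_1)(f,g)+(f,\Delta_2g)_1-(f,\Delta_2g)_2,\\
\frac d{ds}(f,g)_2&=(a_2-a_1)(f,g)+(\Delta_1f,g)_1-(\Delta_1f,g)_2
\end{align*}
on $(0,t)$.
Integrate the first identity over $(0,t/2)$, where $\|\Delta_2g\|\leq C/t$, and the
second over $(t/2,t)$, where $\|\Delta_1f\|\leq C/t$.
Since $\int_0^t(a_1(f,f)+a_2(g,g))\,ds\leq C$, both integrals are at most
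$C\varepsilon$ in modulus.
Changing the inner product at $s=0$ and at $s=t/2$ costs another $C\varepsilon$.
Hence
\[
|((S^{(1)}_t-S^{(2)}_t)\varphi,\psi)_2|
=|(S^{(1)}_t\varphi,\psi)_2-(\varphi,S^{(2)}_t\psi)_2|\leq C\varepsilon,
\]
as required.
\end{proof}

\end{document}
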